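\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Ls}{L^2_{\boldsymbol{\sigma}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Growth and decay for the planar Boussinesq system]
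{Generic energy growth and logarithmic decay for the viscous Boussinesq system in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the large time behavior of the Boussinesq system in $\R^2$, with positive viscosity and thermal diffusivity, for finite energy velocities and localized temperatures of any size. We prove that the kinetic energy either is unbounded or tends to zero. When the temperature has nonzero mean the energy is always unbounded, and the heat spreads at least like $t^{2/3}$. Unlike in three dimensions, a zero mean does not restore the decay, even for small data: among zero-mean data, those with unbounded energy form an open and dense set. Under a mild low frequency condition on the velocity, the other data lie locally on Lipschitz hypersurfaces. Their solutions decay either algebraically or like $1/\log t$, and in the latter case both the profile and its amplitude are independent of the data.
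\end{abstract}

\maketitle

\section{Introduction}

A localized variation of temperature sets a viscous incompressible fluid in motion through buoyancy. We ask whether this motion eventually dies out when the fluid fills the plane. In the Boussinesq approximation the velocity $u$, the pressure $\varpi$ and the temperature $\theta$ solve
\begin{equation}\label{B}
\left\{
\begin{aligned}
&\partial_t\theta+u\cdot\nabla\theta=\kappa\Delta\theta\\
&\partial_tu+u\cdot\nabla u+\nabla\varpi=\nu\Delta u+\theta e_2\\
&\nabla\cdot u=0\\
&u|_{t=0}=u_0,\quad\theta|_{t=0}=\theta_0
\end{aligned}
\right.
\qquad x\in\R^2,\ t>0 .
\end{equation}
Here $e_2=(0,1)$, and $\nu,\kappa>0$ are arbitrary. Solutions are global and unique. If $\theta_0=0$ they solve the Navier--Stokes equations, whose large time behavior in the plane was determined by Gallay and Wayne \cite{GW1,GW2}.

\medskip
In $\R^3$ the question was studied by Brandolese and Schonbek \cite{BS}. For small and localized data they found that the mean of the temperature decides the answer: $\|u(t)\|_2^2$ grows like $t^{1/2}$ if $\int\theta_0\ne0$, and it is $O(t^{-1/2})$ if $\int\theta_0=0$. Their hypotheses for growth were relaxed in \cite{BM}; see also \cite{HS,Weng}. These are the rates of the linearized system. This is possible because, in $\R^3$, the mean of $\theta$ is invariant under the scaling
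\begin{equation}\label{scaling}
(u,\theta)\mapsto\bigl(\lambda u(\lambda x,\lambda^2t),\ \lambda^3\theta(\lambda x,\lambda^2t)\bigr).
\end{equation}

In $\R^2$ this scaling multiplies the mean by $\lambda$, so a nonzero mean is never small at large times. The invariant quantity is now the dipole moment $\int x\theta\,dx$, and it is not conserved. The planar results that we know of concern other settings. Stefanov and Hadadifard \cite{SH} obtain asymptotic profiles when the Laplacians are replaced by fractional dissipation of lower order. Many papers treat perturbations of a stable stratification, see {\it e.g.\/} \cite{DWZZ,WYZ}. For $\kappa=0$, upper bounds are proved in \cite{KW}, and Kiselev, Park and Yao \cite{KPY} prove the growth of derivatives of $\theta$ for a class of symmetric flows of bounded energy. To our knowledge, it had not been determined which solutions of \eqref{B} have bounded energy, even for small data.

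\medskip
We answer this question with no assumption of smallness, sign or symmetry. The total energy, kinetic plus potential,
\[
H(t)=\frac12\|u(t)\|_2^2-\int x_2\,\theta(x,t)\,dx ,
\]
is nonincreasing, but it has no sign. We prove that
\begin{equation}\label{equiv}
\sup_{t\ge0}\|u(t)\|_2<\infty
\iff \inf_{t\ge0}H(t)\ge0
\iff \lim_{t\to\infty}\|u(t)\|_2=0 .
\end{equation}
These conditions force $\int\theta_0=0$. Our main finding is that they also fail for {\it generic\/} data of zero mean. In fact no cancellation of the moments of $\theta_0$ guarantees decay. For example, let $u_0=0$, and let $\theta_0\ne0$ be a Schwartz function, as small as we wish, whose Fourier transform vanishes near the origin. The solution of the linearized system decays exponentially. The solution of \eqref{B} has unbounded energy.

The mechanism can be seen on small zero-mean solutions. In the time $\tau=\log(1+t)$, the dipole moment $P=\int x\theta\,dx$ obeys, to leading order,
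\begin{equation}\label{ODE}
P'=F(P):=\gamma\bigl(-2P_1P_2,\ 3P_1^2+P_2^2\bigr),
\qquad \gamma=\frac1{64\pi\kappa(\kappa+\nu)} .
\end{equation}
Only one nontrivial orbit of \eqref{ODE} tends to the origin, namely the half-line $P_1=0$, $P_2<0$. It describes warm fluid lying exactly below cold fluid, and it is unstable under a tilt. We show that this orbit governs every bounded solution, of any size, that does not decay algebraically. When $\nu=\kappa$, all such solutions satisfy
\[
\|u(t)\|_2^2\sim\frac{128\,\pi\nu^2}{(\log t)^2},\qquad t\to\infty .
\]

\medskip
Equation \eqref{ODE} says nothing about large solutions, nor about small ones after they have left a neighborhood of zero. For these we use two estimates that bound the temperature in terms of the velocity it produces. The first one (Proposition~\ref{pr:M}) involves the velocity only through its dissipation. The second one (Proposition~\ref{pr:K}) involves it only through its kinetic energy. Both express that a localized temperature cannot be large without moving the fluid.

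Several tools are borrowed. We use scaling variables and weighted spaces as in \cite{GW1}, and Schonbek's Fourier splitting \cite{Sch}. The potential energy, and the thinness of the set of frequencies where buoyancy degenerates, were exploited for other purposes in \cite{KY,KPY}. The corrector in Proposition~\ref{pr:M} is in the spirit of the compensating functions of \cite{SK}. The alternative between neutral and stable modes is familiar from blow-up theory \cite{FK}.

\subsection{Notations}
Integrals without limits are over $\R^2$. We write $\|\cdot\|_q$ for the $L^q$-norm, $\|\cdot\|=\|\cdot\|_2$, and $\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$. The Leray projector onto the space $\Ls$ of divergence-free fields is $\P$. Thus
\[
\widehat{\P(fe_2)}=\mathbf e\,\widehat f,\qquad
\mathbf e(\xi)=e_2-\frac{\xi_2\,\xi}{|\xi|^2},\qquad|\mathbf e(\xi)|=\frac{|\xi_1|}{|\xi|}.
\]
Let $\la x\ra=(1+|x|^2)^{1/2}$ and $w(x)=\la x\ra^4$. The spaces $Y$ and $Y^1$ are defined by the norms $\|f\|_Y=\|wf\|$ and $\|f\|_{Y^1}=\|wf\|_{H^1}$. Note that $\|\la x\ra^2f\|_1\le C\|f\|_Y$. We set
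\[
Y_0=\Bigl\{f\in Y:\int f=0\Bigr\},\qquad Y_{00}=\Bigl\{f\in Y_0:\int xf=0\Bigr\}.
\]
For $0\le\alpha<1$, $\Hh_\alpha$ is the Hilbert space $\Ls\cap\dot H^{-\alpha}$. We often use the inequalities
\begin{equation}\label{elem}
\|f\|_4^2\le C\|f\|\,\|\nabla f\|,\quad
\|f\|_{\dot H^{1-2\alpha}}\le\|\nabla f\|+\|f\|_{\dot H^{-\alpha}},\quad
\|f\|_{\dot H^{-\alpha}}\le C\|f\|_Y .
\end{equation}
The letters $c,C$ denote positive constants. Differential inequalities are meant in the sense of distributions. We pass from an inequality for the square $\rho^2$ of a norm to one for $\rho$ in the usual way, through $(\rho^2+\delta)^{1/2}$.

\subsection{Organization of the paper}
Section~\ref{sec:main} contains the statements. Section~\ref{sec:mass} deals with the Cauchy problem and with temperatures of nonzero mean. The equivalences \eqref{equiv} for zero-mean temperatures are proved in Sections~\ref{sec:prelim} and~\ref{sec:dich}. Section~\ref{sec:prof} describes the bounded solutions, and Section~\ref{sec:gen} shows that they are exceptional. Section~\ref{sec:rem} discusses what is left open.

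\section{Statement of the main results}\label{sec:main}

\subsection{Results on finite energy solutions}
To a solution we associate
\[
P(t)=\int x\,\theta(x,t)\,dx,\qquad
\Dd(t)=\nu\int_0^t\|\nabla u\|^2ds,\qquad
\Ee(t)=\max_{0\le s\le t}\|u(s)\|^2 .
\]
The following facts are standard.

\begin{proposition}\label{pr:cauchy}
Let $0\le\alpha<1$ and $(u_0,\theta_0)\in\Hh_\alpha\times Y$. Then \eqref{B} has a unique solution in $C([0,\infty);\Hh_\alpha\times Y)\cap L^2_{\rm loc}([0,\infty);H^1\times Y^1)$. For each $t$, the map $(u_0,\theta_0)\mapsto(u(t),\theta(t))$ is of class $C^1$ on $\Hh_\alpha\times Y$. The integral of $\theta$ is conserved, and
\begin{equation}\label{energy}
\frac{dP}{dt}=\int u\theta,\qquad H(t)=\frac12\|u(t)\|^2-P_2(t)=H(0)-\Dd(t).
\end{equation}
Moreover, with $C$ depending on the data,
\begin{equation}\label{nash}
\|\theta(t)\|_1\le C,\qquad\|\theta(t)\|\le C(1+t)^{-1/2},\qquad\|u(t)\|\le C(1+t)^{1/2}.
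\end{equation}
\end{proposition}

Our first theorem applies to all these solutions.

\begin{theorem}\label{th:1}
Let $(u_0,\theta_0)\in\Ls\times Y$ and $m=\int\theta_0$.
\begin{enumerate}
\item[(a)] Assume $m\ne0$, and let $\delta>0$. For all large $t$,
\begin{equation}\label{grow-a}
c\,t^{1/2}\le\Ee(t)\le C\,t,\qquad\Dd(t)\ge t^{1/3-\delta},
\end{equation}
where $c,C$ depend on $\nu,\kappa$ and the data. Moreover, with an absolute constant $c_*>0$, for all large $t$,
\begin{equation}\label{spread}
\max_{0\le s\le t}\int|x|\,|\theta(x,s)|\,dx\ge c_*|m|^{4/3}\,t^{2/3}.
\end{equation}
\item[(b)] Assume $m=0$. Then exactly one of the following holds.
\begin{enumerate}
\item[(i)] $H(t)<0$ for some $t\ge0$, and for all large $t$
\begin{equation}\label{grow-b}
\Ee(t)\ge c_0(\log t)^{2/5},\qquad\Dd(t)\ge c_0\log t,
\end{equation}
where $c_0>0$ depends only on $\nu$ and $\kappa$.
\item[(ii)] $H(t)=\nu\int_t^\infty\|\nabla u\|^2ds$ for all $t\ge0$, and
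\begin{equation}\label{decay}
\lim_{t\to\infty}\Bigl(\|u(t)\|+t\,\|\theta(t)\|+\int|x|\,|\theta(x,t)|\,dx\Bigr)=0 .
\end{equation}
\end{enumerate}
\end{enumerate}
\end{theorem}

This contains \eqref{equiv}. By \eqref{energy}, in cases (a) and (b)(i) we have $\int x_2\theta\,dx\ge\Dd(t)-H(0)\to+\infty$. Estimate \eqref{spread} shows that the heat does not stay at the diffusive scale $\sqrt t$. The length $|m|^{1/3}t^{2/3}$ is the one that dimensional analysis assigns to a turbulent two-dimensional thermal; see \cite{Tur} for this theory.

\begin{corollary}\label{cor}
If $(u_0,\theta_0)\in\Ls\times Y$ is not zero and
\[
\frac12\|u_0\|^2\le\int x_2\,\theta_0\,dx,
\]
then $\sup_t\|u(t)\|=\infty$. In particular, if $u_0=0$ and $\theta_0\ne0$, at least one of the two initial temperatures $\pm\theta_0$ produces unbounded energy.
\end{corollary}

\subsection{Results on bounded solutions}
Let $\Ss$ be the set of data in $\Ls\times Y$ whose solution has bounded kinetic energy. By Theorem~\ref{th:1}, $\Ss\subset\Ls\times Y_0$. Already for Navier--Stokes there is no rate of decay for general $u_0\in\Ls$. So we fix $0<\alpha<1$ and work in
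\[
X=\Hh_\alpha\times Y_0 .
\]
Every $u_0\in\Ls\cap L^q$ with $1\le q<2$ belongs to $\Hh_\alpha$ for some $\alpha>0$. We introduce the scaling variables
\begin{equation}\label{ssv}
u=\frac{U(y,\tau)}{(1+t)^{1/2}},\quad\theta=\frac{\Theta(y,\tau)}{(1+t)^{3/2}},\qquad
y=\frac x{\sqrt{1+t}},\quad\tau=\log(1+t).
\end{equation}
Let $\widehat G(\xi)=e^{-\kappa|\xi|^2}$. For $p\in\R^2$ define $\Phi_p=(U_p,\Theta_p)\in X$ by
\begin{equation}\label{Phi}
\Theta_p=-p\cdot\nabla G,\qquad
\widehat{U_p}(\xi)=-i(p\cdot\xi)\,\mathbf e(\xi)\int_0^1e^{-(\kappa s+\nu(1-s))|\xi|^2}ds .
\end{equation}
This is the profile of the self-similar solution of the linearized system with data $(0,-p\cdot\nabla\delta_0)$. It satisfies $\int y\,\Theta_p=p$.

\begin{theorem}\label{th:2}
Let $(u_0,\theta_0)\in\Ss\cap X$. Then one of the following holds.
\begin{enumerate}
\item[(a)] (Algebraic decay) $\|u(t)\|+t\|\theta(t)\|=O(t^{-\beta})$ for all $\beta<\alpha/2$.
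\item[(b)] (Logarithmic decay) With $\gamma$ as in \eqref{ODE},
\begin{equation}\label{slow}
\lim_{\tau\to\infty}\tau\,\bigl(U(\tau),\Theta(\tau)\bigr)=-\gamma^{-1}\Phi_{e_2}\qquad\hbox{in }X .
\end{equation}
In particular $(\log t)^2\|u(t)\|^2\to\gamma^{-2}\|U_{e_2}\|^2$. This limit is $128\pi\nu^2$ when $\nu=\kappa$.
\end{enumerate}
\end{theorem}

By a Lipschitz hypersurface we mean the graph of a real Lipschitz function over a nonempty open subset of a closed hyperplane.

\begin{theorem}\label{th:3}\hfil
\begin{enumerate}
\item[(a)] The set $\Ss\cap X$ is closed in $X$, and near each of its points it is contained in a Lipschitz hypersurface of $X$. The data with unbounded kinetic energy form an open and dense subset of $X$, and also of $\Ls\times Y_0$.
\item[(b)] There is an open set $\Oo\subset X$, with $0\in\overline\Oo$, such that $\Ss\cap\Oo$ is a Lipschitz hypersurface. All solutions starting from it satisfy \eqref{slow}.
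\end{enumerate}
\end{theorem}

\section{The Cauchy problem and the case $\int\theta_0\ne0$}\label{sec:mass}

In this section the constants may depend on the data, unless we say otherwise.

\begin{proof}[Proof of Proposition~\ref{pr:cauchy}]
The argument is that for the planar Navier--Stokes equations \cite[Chapter III]{T1}. We record the setting and the estimates, as they are needed in Section~\ref{sec:gen}. Let $\HH=\Hh_\alpha\times L^2$, let $A$ be the positive self-adjoint operator $\operatorname{diag}(1-\nu\Delta,1-\kappa\Delta)$ on $\HH$, and let $\VV=D(A^{1/2})$. For $g=(u,w\theta)$ the system reads
\begin{equation}\label{abs}
g'+Ag=B_1g+B_2(g,g),\qquad B_2(g,\tilde g)=-\bigl(\P\nabla\cdot(u\otimes\tilde u),\,w\nabla\cdot(u\tilde\theta)\bigr),
\end{equation}
with $B_1g=g+\bigl(\P(\theta e_2),\,\kappa\theta\Delta w-2\kappa\nabla\cdot(\theta\nabla w)\bigr)$. By \eqref{elem},
\begin{equation}\label{B12}
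\|B_1g\|_{\VV'}\le C\|g\|_\HH,\qquad\|B_2(g,\tilde g)\|_{\VV'}\le C\bigl\||u|\,|\tilde g|\bigr\| .
\end{equation}
The unweighted energy identities give $\|\theta(t)\|\le\|\theta_0\|$ and bound $u$ in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)\subset L^4(0,T;L^4)$. From \eqref{B12} and \eqref{elem},
\[
\frac d{dt}\|g\|_\HH^2+\|g\|_\VV^2\le C(1+\|u\|_4^4)\|g\|_\HH^2 .
\]
These bounds yield a solution in $\mathbb W=L^2(0,T;\VV)\cap H^1(0,T;\VV')\subset C([0,T];\HH)$ for every $T$. The same inequality, with $\|u\|_4^4$ replaced by the fourth power of the $L^4$-norm of the underlying solutions, holds for differences of solutions and for the linearized equation. This gives uniqueness, and the well-posedness of the linearized problem in $\mathbb W$ for sources in $L^2(0,T;\VV')$. Since $B_2$ is bounded from $\mathbb W\times\mathbb W$ to $L^2(0,T;\VV')$, the implicit function theorem gives the $C^1$ dependence.

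We may test the equation for $\theta$ with $1$ and $x$, because $1/w$ and $x/w$ lie in $H^1$. Together with the energy identity for $u$, this gives the conservation of $\int\theta$ and \eqref{energy}. Finally, $\|\theta(t)\|_1\le\|\theta_0\|_1$, Nash's inequality gives the decay of $\|\theta(t)\|$, and $\frac d{dt}\|u\|\le\|\theta\|$.
\end{proof}

Duhamel's formula gives
\begin{align}
\bigl|\widehat\theta(\xi,t)-e^{-\kappa t|\xi|^2}\widehat\theta_0(\xi)\bigr|&\le|\xi|\int_0^t\|u\theta\|_1\,ds,\label{Fth}\\
\Bigl|\widehat u(\xi,t)-e^{-\nu t|\xi|^2}\widehat u_0(\xi)-\mathbf e(\xi)\int_0^te^{-\nu(t-s)|\xi|^2}\widehat\theta(\xi,s)\,ds\Bigr|&\le|\xi|\int_0^t\|u\|^2ds.\label{Fu}
\end{align}

\begin{proof}[Proof of Theorem~\ref{th:1}, part (a)]
The upper bound is in \eqref{nash}. Set
\[
\Lambda(t)=1+|H(0)|+\sup_{0\le s\le t}\ \sup_{\xi\ne0}\frac{|\widehat\theta(\xi,s)-m|}{|\xi|}.
\]
The inner supremum lies between $|P(s)|$ and $\int|x||\theta(x,s)|\,dx$. Hence $\Ee(t)\le2\Lambda(t)$, by \eqref{energy}. If $\nu t|\xi|^2\le1$ and $|\xi_1|\ge|\xi|/2$, then \eqref{Fu} gives
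\[
|\widehat u(\xi,t)|+|\widehat u_0(\xi)|\ge\frac{|m|t}6-3t|\xi|\Lambda(t).
\]
The right-hand side is at least $|m|t/12$ if in addition $|\xi|\le|m|/(36\Lambda(t))$. Taking the $L^2$-norm over these frequencies we obtain, with an absolute constant $c$,
\begin{equation}\label{lowfreq}
2\Lambda(t)\ge\Ee(t)\ge c\min\Bigl\{\frac{m^4t^2}{\Lambda(t)^2},\ \frac{m^2t}\nu\Bigr\}.
\end{equation}
So $\Lambda(t)\ge c|m|^{4/3}t^{2/3}$ for large $t$, with another absolute constant. This proves \eqref{spread}.

Next, by \eqref{Fth},
\begin{equation}\label{Lup}
\Lambda(t)\le C\sqrt t+\int_0^t\|u\theta\|_1\,ds,\qquad t\ge1 .
\end{equation}
With \eqref{nash} this gives $\Lambda(t)^2\le Ct(1+\Ee(t))$. Then \eqref{lowfreq} yields $\Ee(t)(1+\Ee(t))\ge ct$, which is the lower bound for $\Ee$.

Finally, let $2<q<\infty$. By interpolation and \eqref{nash},
\[
\|u\theta\|_1\le\|u\|_q\|\theta\|_{q'}\le C\|u\|^{2/q}\|\nabla u\|^{1-2/q}(1+t)^{-1/q}\le C\|\nabla u\|^{1-2/q}.
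\]
By \eqref{Lup} and H\"older's inequality, $t^{2/3}\le Ct\,(\Dd(t)/t)^{1/2-1/q}$ for large $t$. Taking $q$ large gives the bound for $\Dd$.
\end{proof}

\section{The case $\int\theta_0=0$: preliminary lemmata}\label{sec:prelim}

From now on $\theta_0\in Y_0$. Unless we say otherwise, constants depend only on $\nu,\kappa$ and on the exponents $\alpha,\beta$.

We shall need the variables \eqref{ssv} with a moving center, that is, with $y=(x-z(t))/\sqrt{1+t}$ for a $C^1$ curve $z$. The {\it fixed frame\/} is the case $z=0$. With $V=U-\sqrt{1+t}\,z'(t)$ the system becomes
\begin{equation}\label{RS}
\partial_\tau\Theta+V\cdot\nabla\Theta=\Ll\Theta,\qquad
\partial_\tau U+\P(V\cdot\nabla U)=\Mm U+\P(\Theta e_2),
\end{equation}
where
\[
\Ll=\kappa\Delta+\tfrac12y\cdot\nabla+\tfrac32,\qquad\Mm=\nu\Delta+\tfrac12y\cdot\nabla+\tfrac12 .
\]
We regard $P$ and $H$ as functions of $\tau$ as well, and primes on such functions are $\tau$-derivatives. Setting $a(\tau)=\|\nabla U(\tau)\|$, we have
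\begin{equation}\label{dict}
\|U\|=\|u\|,\qquad\int y\,\Theta=P,\qquad P'=\int V\Theta,\qquad\nu\int_0^\tau a^2=\Dd(t).
\end{equation}
Scalar products such as $(\Ll f,f)$ are understood as quadratic forms, after integration by parts. The unbounded coefficient $y$ is harmless in the energy identities below: in the original variables it only comes from differentiating the weights and scaling factors in time.

Let $w_L(y)=w(y/L)$ with $L\ge1$. Then
\[
\int w_L^2f\,\Ll f=-\kappa\|\nabla(w_Lf)\|^2+\int\Bigl(\kappa|\nabla w_L|^2+w_L^2-\tfrac12w_L\,y\cdot\nabla w_L\Bigr)f^2 .
\]
The bracket is at most $-w_L^2+(2+16\kappa)\la y/L\ra^6$. Hence, uniformly in $L$,
\begin{equation}\label{wL}
\int w_L^2f\,\Ll f\le-\kappa\|\nabla(w_Lf)\|^2-\tfrac34\|w_Lf\|^2+C\|f\|^2 .
\end{equation}

For $f$ of zero mean, let $Qf=f-\Theta_p$ with $p=\int yf$. This is a projection of $Y_0$ onto $Y_{00}$. It commutes with $\Ll$, because $\Ll\Theta_p=0$ and $\int y\,\Ll f=0$. For a vector field $V$ we put $[V]=\|\la y\ra^{-1}V\|_4$.

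\begin{lemma}\label{le:norm}
Let $0<\beta<1/2$. There is a scalar product $(\cdot,\cdot)_*$ on $Y_{00}$, whose norm is equivalent to that of $Y$, such that for all $f\in Y_{00}\cap Y^1$
\begin{align}
(\Ll f,f)_*&\le-\beta\|f\|_*^2-c\|f\|_{Y^1}^2,\label{n1}\\
|(Q\nabla\cdot J,f)_*|&\le C\|J\|_Y\|f\|_{Y^1},\label{n2}\\
\bigl|\bigl(Q(V\cdot\nabla(\Theta_p+f)),f\bigr)_*\bigr|&\le C[V]\bigl(|p|+\|f\|_{Y^1}\bigr)\|f\|_* .\label{n3}
\end{align}
Here $J$ is any vector field, $V$ is any divergence-free vector field, and $p\in\R^2$.
\end{lemma}

\begin{proof}
Fix $\ell$ with $2+2\beta<\ell<3$. For $f\in Y_{00}$ we have
\begin{equation}\label{fhat}
|\widehat f(\xi)|\le C\min\{1,|\xi|^2\}\|f\|_Y ,
\end{equation}
so $\|f\|_{\dot H^{-\ell}}\le C\|f\|_Y$. We set $(f,g)_*=(f,g)_{\dot H^{-\ell}}+\eps\int w^2fg$. An integration by parts in $\xi$, with no contribution from the origin thanks to \eqref{fhat}, gives
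\[
(\Ll f,f)_{\dot H^{-\ell}}\le-(\ell/2-1)\|f\|_{\dot H^{-\ell}}^2 .
\]
From \eqref{wL} with $L=1$, and from $\|f\|^2\le\delta\|f\|_{Y^1}^2+C_\delta\|f\|_{\dot H^{-\ell}}^2$, we get
\[
\int w^2f\,\Ll f\le-\tfrac12\|f\|_Y^2-c\|f\|_{Y^1}^2+C\|f\|_{\dot H^{-\ell}}^2 .
\]
Choosing $\eps$ with $C\eps\le\ell/2-1-\beta$ proves \eqref{n1}.

Next, $Q\nabla\cdot J=\nabla\cdot(J-G\int J)$. The Fourier transform of this distribution is bounded by $C\min\{|\xi|,|\xi|^2\}\|\la y\ra J\|_1$. Using \eqref{fhat} and $2<\ell<3$, we find
\begin{equation}\label{QJ}
\Bigl|(Q\nabla\cdot J,f)_*-\eps\int w^2f\,\nabla\cdot J\Bigr|\le C\|\la y\ra J\|_1\|f\|_Y .
\end{equation}
Now \eqref{n2} follows from an integration by parts. For \eqref{n3} we take $J=V(\Theta_p+f)$ in \eqref{QJ}. H\"older's inequality gives
\begin{equation}\label{VJ}
\|\la y\ra J\|_1\le[V]\,\|\la y\ra^{-2}\|_4\,\|\Theta_p+f\|_Y .
\end{equation}
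Moreover $|\int w^2f\,V\cdot\nabla\Theta_p|\le C[V]|p|\|f\|_Y$. Finally, since $|\nabla w|\le4w/\la y\ra$,
\[
\Bigl|\int w^2f\,V\cdot\nabla f\Bigr|=\Bigl|\int wf^2\,V\cdot\nabla w\Bigr|\le4[V]\,\|wf\|_4\|wf\|\le C[V]\,\|f\|_{Y^1}\|f\|_Y .\qedhere
\]
\end{proof}

In the plane, $\|\nabla U\|$ does not control the local averages of $U$. This is why we move the center.

\begin{lemma}\label{le:center}
There is a $C^1$ curve $z$ with $z(0)=0$ and $|z(t)|\le C\Ee(t)^{1/2}\sqrt{1+t}$ for which $[V]\le Ca$.
\end{lemma}

\begin{proof}
The average of $u(\cdot,t)$ over the disc of center $z$ and radius $\sqrt{1+t}$ is continuous in $(z,t)$ and bounded by $\|u(t)\|/\sqrt{1+t}$. By Peano's theorem there is a global curve, starting from $0$, whose velocity equals this average. It obeys the stated bound, and $V$ has zero mean on the unit disc.

Let $D_j=\{|y|<2^j\}$, $j\ge0$, and let $V_j$ be the average of $V$ on $D_j$. The Poincar\'e--Sobolev inequality gives $\|V-V_j\|_{L^4(D_j)}\le C2^{j/2}a$ and $|V_{j+1}-V_j|\le Ca$. As $V_0=0$, we get $\|V\|_{L^4(D_j)}\le C(1+j)2^{j/2}a$. We multiply by $2^{-j}$ and sum.
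\end{proof}

\section{Growth or decay in the case $\int\theta_0=0$}\label{sec:dich}

We first bound the temperature in terms of the dissipation. The equation for $\Theta$ damps $Q\Theta$, but not $P$. However, a dipole creates vorticity. We exploit this by subtracting from $P$ a local average of the vorticity, and the difference turns out to be damped.

\begin{proposition}\label{pr:M}
Let $(u_0,\theta_0)\in\Ls\times Y_0$, and use the center of Lemma~\ref{le:center}. There is a continuous function $M(\tau)\ge0$ such that
\begin{equation}\label{M1}
\|Q\Theta\|_Y\le CM,\qquad|P|\le M+Ca,
\end{equation}
and
\begin{equation}\label{M2}
M'\le-\tfrac1{16}M+Ca+Ca^2(1+M).
\end{equation}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{le:norm} with $\beta=1/4$, and let $\rho=\|Q\Theta\|_*$. We have $\partial_\tau Q\Theta=\Ll Q\Theta-Q(V\cdot\nabla\Theta)$ and $\Theta=\Theta_P+Q\Theta$. By \eqref{n1}, \eqref{n3}, Lemma~\ref{le:center} and Young's inequality,
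\begin{equation}\label{rho}
\rho'\le-\tfrac14\rho+Ca^2\rho+Ca|P| .
\end{equation}
By \eqref{dict} and \eqref{VJ},
\begin{equation}\label{Pprime}
|P'|\le Ca(|P|+\rho).
\end{equation}

The vorticity $\Omega=\partial_1U_2-\partial_2U_1$ satisfies $\|\Omega\|=a$ and
\[
\partial_\tau\Omega+V\cdot\nabla\Omega=\nu\Delta\Omega+\tfrac12\nabla\cdot(y\Omega)+\partial_1\Theta .
\]
The functions $\partial_1^2G$ and $\partial_1\partial_2G$ are linearly independent. So we can fix $\psi\in C_0^\infty(\R^2;\R^2)$ such that $\int\psi\,\partial_1\Theta_p=p$ for all $p\in\R^2$. Let $b=\int\psi\,\Omega$. This is a continuous function of $\tau$, with $|b|\le Ca$ and
\[
b'=P-\int Q\Theta\,\partial_1\psi+\int\Omega\,\bigl(\nu\Delta-\tfrac12y\cdot\nabla+V\cdot\nabla\bigr)\psi=P+O(\rho+a+a^2).
\]
We subtract this from $P'$, use \eqref{Pprime}, and write $P=(P-b)+O(a)$. For some $C_1\ge1$ we obtain
\[
|P-b|'\le-|P-b|+C_1\bigl(\rho+a+a^2+a|P-b|+a\rho\bigr).
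\]
Let $M=|P-b|+8C_1\rho$. Then \eqref{M1} holds. Adding $8C_1$ times \eqref{rho} gives
\[
M'\le-\tfrac18M+C(a+a^2)(1+M).
\]
Since $CaM\le\frac1{16}M+4C^2a^2M$, we get \eqref{M2}.
\end{proof}

We now bound the temperature in terms of the kinetic energy.

\begin{proposition}\label{pr:K}
Let $(u_0,\theta_0)\in\Ls\times Y_0$, $T>0$ and $K=1+\Ee(T)^{1/2}$. Then
\[
\Bigl|\int x\,\theta(x,T)\,dx\Bigr|\le CK^2\bigl(\|\theta_0\|_Y+K^3\bigr).
\]
\end{proposition}

\begin{proof}
We work in the fixed frame, on the interval $0\le t\le T$. Let
\[
R=\|\theta_0\|_Y+\max_{0\le t\le T}(1+t)\|\theta(t)\|=\|\theta_0\|_Y+\max\|\Theta\| .
\]

{\bf Step 1:} The temperature is localized at scale $K$.

Let $L=C_0K$ with $C_0\ge1$, and $g=w_L\Theta$. As $|\nabla w_L|\le2w_L/L$,
\[
\Bigl|\int w_L^2\Theta\,U\cdot\nabla\Theta\Bigr|\le\frac2L\|U\|\,\|g\|_4^2\le\frac C{C_0}\|g\|\,\|\nabla g\| .
\]
We fix $C_0$ large. Then \eqref{wL} gives $(\|g\|^2)'\le-\|g\|^2+CR^2$. Therefore
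\begin{equation}\label{loc}
\|w_L\Theta\|\le CR,\qquad|P|\le\bigl\||y|/w_L\bigr\|\,\|w_L\Theta\|\le CK^2R .
\end{equation}

{\bf Step 2:} The low frequencies.

Let $B=\{\xi:\kappa|\xi|^2\le2\}$ and $\|f\|_B=(2\pi)^{-1}\|\widehat f\|_{L^2(B)}$. We claim that
\begin{equation}\label{claim}
\|\Theta\|_B\le\tfrac14R+CK^3\qquad\hbox{when }1\le t\le T .
\end{equation}
Fix such a $t$, put $\lambda=\sqrt{1+t}$, and for $-1/2\le s\le0$ let
\[
\tilde u(y,s)=\lambda u(\lambda y,t+\lambda^2s),\qquad\tilde\theta(y,s)=\lambda^3\theta(\lambda y,t+\lambda^2s).
\]
This pair solves the equations in \eqref{B}, with $\|\tilde u\|\le K$, $\|\tilde\theta\|\le2R$ and $\tilde\theta(0)=\Theta$. Since $\|f\|_B\le C\|f\|_1$, the equations give
\[
\|\partial_s\tilde\theta\|_B\le CKR,\qquad\|\partial_s\tilde u-\P(\tilde\theta e_2)\|_B\le CK^2 .
\]
We average the second expression over $-h\le s\le0$, where $0<h\le1/2$, and use the first bound to replace $\tilde\theta(s)$ by $\Theta$. This gives
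\[
\|\P(\Theta e_2)\|_B\le C\bigl(K/h+K^2+hKR\bigr).
\]
Here we need a slightly finer form of this bound. If $\bar\theta=h^{-1}\int_{-h}^0\tilde\theta\,ds$, the two estimates read separately
\begin{equation}\label{avg}
\|\Theta-\bar\theta\|_B\le ChKR,\qquad\|\P(\bar\theta e_2)\|_B\le C(K/h+K^2).
\end{equation}
On $B\cap\{|\xi_1|\ge h\}$ we have $|\mathbf e(\xi)|\ge ch$. By \eqref{avg}, the $L^2$-norm of $\widehat\Theta$ on this set is at most $ChKR+Ch^{-1}(K/h+K^2)$. On the remaining strip we use Plancherel's theorem in $y_2$ and \eqref{loc}:
\[
\int_{|\xi_1|\le h}|\widehat\Theta|^2d\xi\le Ch\int_\R\Bigl(\int_\R|\Theta|\,dy_1\Bigr)^2dy_2\le ChL\|w_L\Theta\|^2\le ChKR^2 .
\]
Altogether,
\[
\|\Theta\|_B\le C\bigl(hK+(hK)^{1/2}\bigr)R+C\bigl(K/h^2+K^2/h\bigr).
\]
The choice $h=\eta/K$, with $\eta$ a small constant, proves \eqref{claim}.

{\bf Step 3:} Fourier splitting.

We have
\[
(\|\Theta\|^2)'=2\|\Theta\|^2-2\kappa\|\nabla\Theta\|^2\le-2\|\Theta\|^2+4\|\Theta\|_B^2 ,
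\]
and $\|\Theta\|\le2\|\theta_0\|$ when $t\le1$. With \eqref{claim} this gives $R\le3\|\theta_0\|_Y+\frac{\sqrt2}4R+CK^3$. Thus $R\le C(\|\theta_0\|_Y+K^3)$, and we conclude by \eqref{loc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:1}, part (b)]
The two alternatives exclude each other. We use the center of Lemma~\ref{le:center}.

{\it Assume first that $\Dd(t)\to\infty$.} By \eqref{energy}, $H\to-\infty$ and $P_2\ge\Dd-H(0)\to\infty$. By \eqref{M1}, $\max\{M,a\}\ge1$ for almost all large $\tau$, and then $M/(1+M)\ge\frac12-a^2$. Dividing \eqref{M2} by $1+M$, we get for large $\tau$
\[
\bigl(\log(1+M)\bigr)'\le-\tfrac1{32}+C(a+a^2)\le-\tfrac1{64}+Ca^2 .
\]
As $\log(1+M)\ge0$, it follows that $\liminf_{\tau\to\infty}\tau^{-1}\int_0^\tau a^2\ge c$. Hence both $\Dd(t)$ and $P_2(t)$ are at least $c\log t$ for large $t$. Proposition~\ref{pr:K} now shows that $\Ee(t)\to\infty$, and then that $\log t\le C\Ee(t)^{5/2}$ for large $t$. This is (i).

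{\it Assume now that $\Dd$ is bounded\/}, that is, $a\in L^2(0,\infty)$. In the rest of this proof the constants depend on the solution. By \eqref{M2} and Gronwall's lemma,
\[
M(\tau)\le Ce^{-\tau/16}+C\int_0^\tau e^{-(\tau-s)/16}\bigl(a(s)+a(s)^2\bigr)\,ds .
\]
So $M\in L^2(0,\infty)$ and $M\to0$. By \eqref{M1} and \eqref{Pprime}, $P\in L^2(0,\infty)$ and $P'\in L^1(0,\infty)$. Therefore $P\to0$ and $\|\Theta\|_Y\to0$.

By \eqref{energy}, $\|u(t)\|^2=2H+2P_2$ has a finite limit $E_\infty$. In particular $z(t)/\sqrt{1+t}$ is bounded. Hence
\begin{equation}\label{Thto0}
\|\Theta(\tau)\|_Y\to0\quad\hbox{in the fixed frame too.}
\end{equation}
This gives the assertions on $\theta$ in \eqref{decay}. It also gives $|\widehat\theta(\xi,t)|\le C|\xi|$ for all $t$. So $|\widehat u(\xi,t)|\le|\widehat u_0(\xi)|+Ct|\xi|$, by \eqref{Fu}. Splitting the frequencies at $|\xi|=\delta/\sqrt{1+t}$, we find
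\[
\|u(t)\|^2\le\int_{|\xi|\le\delta/\sqrt{1+t}}|\widehat u_0|^2d\xi+C\delta^4+\delta^{-2}a(\tau)^2 .
\]
Let $\tau\to\infty$ along a sequence on which $a\to0$, and then let $\delta\to0$. We obtain $E_\infty=0$. Thus $H(t)\to0$, and (ii) follows from \eqref{energy}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
If the energy is bounded, we are in case (b)(ii). Then $H(0)\le0$ forces $u\equiv0$. The vorticity equation gives $\partial_1\theta\equiv0$, and so $\theta\equiv0$.
\end{proof}

\section{Asymptotic profiles of bounded solutions}\label{sec:prof}

From now on we use the fixed frame, and we fix $0<\beta<\alpha/2$. For $Z=(U,\Theta)$, system \eqref{RS} is the autonomous equation $Z'=\Aa Z-\Bb(Z,Z)$ in $X$, with $Z(0)=(u_0,\theta_0)$ and
\[
\Aa Z=\bigl(\Mm U+\P(\Theta e_2),\,\Ll\Theta\bigr),\qquad
\Bb(Z,\tilde Z)=\bigl(\P\nabla\cdot(U\otimes\tilde U),\,\nabla\cdot(U\tilde\Theta)\bigr).
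\]
The set $\Ss\cap X$ is forward invariant. We have $\Aa\Phi_p=0$, and
\begin{equation}\label{Mform}
(\Mm v,v)_{L^2}=-\nu\|\nabla v\|^2,\qquad(\Mm v,v)_{\dot H^{-\alpha}}\le-\tfrac\alpha2\|v\|_{\dot H^{-\alpha}}^2 .
\end{equation}

\begin{lemma}\label{le:to0}
If $Z(0)\in\Ss\cap X$, then $Z(\tau)\to0$ in $X$.
\end{lemma}

\begin{proof}
By \eqref{decay} and \eqref{Thto0}, only $k=\|U\|_{\dot H^{-\alpha}}$ remains to be treated. From \eqref{elem} and \eqref{Mform},
\[
\tfrac12(k^2)'\le-\tfrac\alpha2k^2+C\|U\|\,a\,(a+k)+C\|\Theta\|_Yk .
\]
Since $\|U\|$ is bounded, $(k^2)'\le-\frac\alpha2k^2+C(a^2+\|\Theta\|_Y^2)$, with $C$ depending on the solution. As $a^2$ is integrable and $\|\Theta\|_Y\to0$, we get $k\to0$.
\end{proof}

Let $X_s=\Hh_\alpha\times Y_{00}$, and let $\Pi Z=Z-\Phi_p$, where $p=\int y\Theta$. This is a projection of $X$ onto $X_s$ that commutes with $\Aa$. Put
\[
\|Z\|_{X^1}=\|Z\|_X+\|\nabla U\|+\|\Theta\|_{Y^1},\qquad\|Z\|_{(4)}=\|U\|_4+\|w\Theta\|_4 ,
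\]
so that $\|Z\|_{(4)}^2\le C\|Z\|_X\|Z\|_{X^1}$. For $S=(v,f)\in X_s$ we define an equivalent Hilbert norm, with scalar product $\la\cdot,\cdot\ra_*$, by
\[
|S|_*^2=\|v\|_{\dot H^{-\alpha}}^2+c_1\|v\|^2+c_2\|f\|_*^2 .
\]
We first take $c_1$ small, using \eqref{Mform} and $\|v\|^2\le\frac\nu2\|\nabla v\|^2+C\|v\|^2_{\dot H^{-\alpha}}$. We then take $c_2$ large, so that \eqref{n1} absorbs the coupling term, which is $O(\|f\|_Y\|v\|_{\Hh_\alpha})$. In this way
\begin{equation}\label{Acoer}
\la\Aa S,S\ra_*\le-\beta|S|_*^2-c\|S\|_{X^1}^2 .
\end{equation}
The components of $\Pi\Bb(Z,\tilde Z)$ are $\P\nabla\cdot(U\otimes\tilde U)+U_p$, with $p=\int U\tilde\Theta$, and $Q\nabla\cdot(U\tilde\Theta)$. So \eqref{elem} and \eqref{n2} give
\begin{equation}\label{Bil}
|\la\Pi\Bb(Z,\tilde Z),S\ra_*|\le C\|Z\|_{(4)}\|\tilde Z\|_{(4)}\|S\|_{X^1}.
\end{equation}

We decompose a solution as
\[
Z=\Phi_P+S,\qquad S=\Pi Z,\qquad r=|S|_*,\qquad N=|P|+r .
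\]
The quantity $N$ is equivalent to $\|Z\|_X$.

\begin{lemma}\label{le:red}
There is $\delta_0>0$ such that every solution in $X$ satisfies, as long as $N\le\delta_0$,
\begin{equation}\label{red1}
\tfrac12(r^2)'+\beta r^2+c\|S\|_{X^1}^2\le C|P|^2r
\end{equation}
and, with $F$ as in \eqref{ODE},
\begin{equation}\label{red2}
r'\le-\beta r+C|P|^2,\qquad|P'-F(P)|\le CNr,\qquad N'\le CN^2 .
\end{equation}
\end{lemma}

\begin{proof}
We have $S'=\Aa S-\Pi\Bb(Z,Z)$ and $\|\Pi\Bb(\Phi_P,\Phi_P)\|_X\le C|P|^2$. By \eqref{Bil}, the other terms of $\Pi\Bb(Z,Z)$ contribute to $\frac12(r^2)'$ at most
\[
C\bigl(|P|\,\|S\|_{(4)}+\|S\|_{(4)}^2\bigr)\|S\|_{X^1}\le CN\|S\|_{X^1}^2 .
\]
Together with \eqref{Acoer}, this proves \eqref{red1} and the first inequality in \eqref{red2}.

Next, $P'=\int U\Theta=\int U_P\Theta_P+O(Nr)$. Write $\xi=\varrho(\cos\phi,\sin\phi)$, so that $\mathbf e=(-\cos\phi\sin\phi,\cos^2\phi)$. By \eqref{Phi} and Plancherel's theorem, $\int U_p\Theta_p$ is $(2\pi)^{-2}$ times the product of
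\[
\int_0^{2\pi}\mathbf e\,(p_1\cos\phi+p_2\sin\phi)^2d\phi=\frac\pi4\bigl(-2p_1p_2,\ 3p_1^2+p_2^2\bigr)
\]
and of
\[
\int_0^1\!\!\int_0^\infty\varrho^3e^{-(\kappa+\kappa s+\nu(1-s))\varrho^2}d\varrho\,ds=\frac1{4\kappa(\kappa+\nu)} .
\]
Hence $\int U_p\Theta_p=F(p)$. The last inequality in \eqref{red2} follows from the other two.
\end{proof}

We write $P_2^+=\max\{P_2,0\}$.

\begin{lemma}\label{le:small}
There is $\eps_0\in(0,1)$ with the following property. Let $Z(0)\in\Ss\cap X$ and $N(0)\le\eps\le\eps_0$. Then, with $n(\tau)=\eps/(1+\eps\tau)$,
\[
N\le Cn,\quad r\le\eps e^{-\beta\tau}+Cn^2,\quad|P_1|+P_2^+\le Cn^2,\quad\int_0^\infty\|S\|_{X^1}^2\le C\eps^2 .
\]
\end{lemma}

\begin{proof}
By Theorem~\ref{th:1} we have $H\ge0$, that is,
\begin{equation}\label{P2plus}
P_2\le\tfrac12\|U\|^2\le CN^2 .
\end{equation}
Consider an interval $[\tau_0,\tau_1]$ on which $N\le\delta_1\le\delta_0$. The constants below do not depend on $\delta_1$. By \eqref{red2},
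\[
P_2'\ge\tfrac\gamma2|P|^2-Cr^2,\qquad(r^2)'\le-2\beta r^2+C\delta_1|P|^2 .
\]
So $(P_2-C_2r^2)'\ge cN^2$ for a suitable $C_2$, if $\delta_1$ is small. We integrate and use \eqref{P2plus}:
\begin{equation}\label{intN}
\int_{\tau_0}^{\tau_1}N^2\le CN(\tau_0)+CN(\tau_1)^2 .
\end{equation}
Since $N'\le CN^2$, this gives, after decreasing $\delta_1$,
\begin{equation}\label{quasi}
N(\tau_1)\le CN(\tau_0).
\end{equation}
If $\eps_0$ is small, a continuity argument shows that $N\le C\eps<\delta_1$ for all times. Thus \eqref{intN} and \eqref{quasi} hold for all $\tau_0\le\tau_1$.

It follows that $I(\tau)=\int_\tau^\infty N^2\le CN(\tau)$. Hence $I'\le-cI^2$ and $I(\tau)\le C/\tau$. By \eqref{quasi}, $\tau N(\tau)^2\le CI(\tau/2)\le C/\tau$. So $N\le C\min\{\eps,1/\tau\}\le Cn$.

The bound for $r$ follows from \eqref{red2}, since $n(s)\le(1+\tau-s)\,n(\tau)$ for $s\le\tau$. The bound for $P_2^+$ follows from \eqref{P2plus}. The integral bound follows from \eqref{red1}, since $\int_\tau^\infty n^3=n(\tau)^2/2$. Finally,
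\[
|P_1|'\ge-2\gamma P_2^+|P_1|-CNr\ge-C\bigl(n^3+\eps e^{-\beta\tau}n\bigr).
\]
We integrate from $\tau$ to $\infty$. As $P_1\to0$ and $\eps e^{-\beta\tau}\le Cn$, we get $|P_1|\le Cn^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2}]
By Lemma~\ref{le:to0} we can choose $\tau_*$ so that $N$ is as small as we need on $[\tau_*,\infty)$. We apply Lemma~\ref{le:small} with $Z(\tau)$ as the initial datum and $\eps=N(\tau)$. This gives
\begin{equation}\label{P1}
|P_1(\tau)|\le CN(\tau)^2,\qquad\tau\ge\tau_* .
\end{equation}

If $|P|\le r$ on $[\tau_*,\infty)$, then $r'\le-\beta r+Cr^2$ and $r\to0$. Hence $N=O(e^{-\beta\tau})$.

Otherwise $\zeta=r/|P|$ is less than $1$ at some time after $\tau_*$. As long as $\zeta\le1$, \eqref{red2} gives $|P'|\le C|P|^2$, so that $P$ does not vanish, and
\[
\zeta'\le-\beta\zeta+C|P| .
\]
Since $P$ is small and tends to zero, $\zeta$ stays below $1$ and tends to zero. By \eqref{P1}, $P_1=o(|P_2|)$. Now \eqref{red2} reads $P_2'=(\gamma+o(1))P_2^2$. Thus $\tau P_2\to-1/\gamma$, while $\tau P_1$ and $\tau r$ tend to zero. This is \eqref{slow}.

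Consequently, if \eqref{slow} fails, the first case occurs for every $\beta<\alpha/2$, and (a) holds. When $\nu=\kappa$ we have $\|U_{e_2}\|^2=\frac1{16\pi}\int_0^\infty\varrho^3e^{-2\nu\varrho^2}d\varrho=(128\pi\nu^2)^{-1}=\gamma$, which gives the value of the limit.
\end{proof}

\section{Genericity of the energy growth}\label{sec:gen}

We first show that, near the origin, a point of $\Ss$ is determined by its coordinates $P_2$ and $S$. Consider the open cone
\[
\mathcal C=\bigl\{\Phi_q+W:\ q\in\R^2,\ W\in X_s,\ |q_1|>|q_2|+|W|_*\bigr\}\subset X .
\]

\begin{lemma}\label{le:cone}
There is $\eps_1>0$ such that $Z(0)-\tilde Z(0)\notin\mathcal C$ whenever $Z(0),\tilde Z(0)\in\Ss\cap X$ and $N(0),\tilde N(0)\le\eps_1$.
\end{lemma}

\begin{proof}
Lemma~\ref{le:small} applies to both solutions, with $\eps=\eps_1\le\eps_0$. Write $Z-\tilde Z=\Phi_q+W$ with $W\in X_s$, and put $d=|W|_*$ and $q_*=\sup_{\tau\ge0}|q(\tau)|$. Let $\mu=\|Z\|_{(4)}+\|\tilde Z\|_{(4)}$. Since $\int_0^\infty n^2=\eps$, Lemma~\ref{le:small} gives $\int_0^\infty\mu^2\le C\eps$ and $\int_0^\infty\mu^4\le C$.

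We have $W'=\Aa W-\Pi\Bb(Z,Z-\tilde Z)-\Pi\Bb(Z-\tilde Z,\tilde Z)$. By \eqref{Acoer} and \eqref{Bil},
\begin{align*}
\tfrac12(d^2)'&\le-\beta d^2-c\|W\|_{X^1}^2+C\mu\bigl(|q|+d^{1/2}\|W\|_{X^1}^{1/2}\bigr)\|W\|_{X^1}\\
&\le(-\beta+C\mu^4)\,d^2+C\mu^2|q|^2 .
\end{align*}
Gronwall's lemma yields
\begin{equation}\label{intd}
\int_0^\infty d^2\le C\bigl(d(0)^2+\eps q_*^2\bigr).
\end{equation}

Let $\bar P=(P+\tilde P)/2$. Expanding $q'=\int U\Theta-\int\tilde U\tilde\Theta$, we find
\[
q'=\gamma\begin{pmatrix}-2\bar P_2&-2\bar P_1\\6\bar P_1&2\bar P_2\end{pmatrix}q+O\bigl(nd+(r+\tilde r)|q|\bigr).
\]
By Lemma~\ref{le:small}, $\int_0^\infty(r+\tilde r+|\bar P_1|+\bar P_2^+)\le C\eps$. With $\chi=2\gamma\max\{-\bar P_2,0\}\ge0$, we can therefore write
\[
q_1'=\chi q_1+f_1,\qquad q_2'=-\chi q_2+f_2 ,
\]
where, by \eqref{intd} and the Cauchy--Schwarz inequality,
\[
\Gamma:=\int_0^\infty\bigl(|f_1|+|f_2|\bigr)\le C\sqrt\eps\,d(0)+C\eps q_* .
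\]
Since $q_1\to0$, integrating the first equation backwards from infinity gives $|q_1|\le\Gamma$. Integrating the second one forwards gives $|q_2|\le|q_2(0)|+\Gamma$. So $q_*\le|q_2(0)|+2\Gamma$. For small $\eps$ we conclude that $|q_1(0)|\le\Gamma\le d(0)+|q_2(0)|$.
\end{proof}

To transfer this to large data we use the backward uniqueness theorem of \cite{BT}, in the form given in \cite[Chapter III, Lemma 6.2]{T2}. Let $A$ be a self-adjoint operator on a Hilbert space $\HH$, bounded below by a positive constant, and let $\VV=D(A^{1/2})$. Suppose that $\varphi\in L^\infty(0,T;\VV)\cap L^2(0,T;D(A))$ satisfies $\|\varphi'+A\varphi\|_\HH\le k(t)\|\varphi\|_\VV$ with $k\in L^2(0,T)$. If $\varphi(T)=0$, then $\varphi\equiv0$.

\begin{lemma}\label{le:dense}
For every $\tau>0$, the map $\Psi\colon Z(0)\mapsto Z(\tau)$ is of class $C^1$ on $X$, and its derivative has dense range at every point.
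\end{lemma}

\begin{proof}
Up to a dilation, which is an isomorphism of $X$, $\Psi$ is the flow of \eqref{B} at time $T=e^\tau-1$. So it is $C^1$, and we may use the setting of \eqref{abs}.

We claim that every solution $g$ of \eqref{abs} belongs to $L^2(0,T;L^\infty)$. Indeed, $B_1g\in L^1(0,T;L^2)$, and $\|B_2(g,g)\|_{4/3}\le C\|g\|_4\|g\|_{H^1}$ lies in $L^{4/3}(0,T)$. In Duhamel's formula, the datum and $B_1g$ are handled by the estimate $\|e^{t\Delta}f\|_{L^2(0,\infty;L^\infty)}\le C\|f\|$, which expresses the embedding $L^2\subset\dot B^{-1}_{\infty,2}$. The term $B_2(g,g)$ is handled by $\|e^{t\Delta}f\|_\infty\le Ct^{-3/4}\|f\|_{4/3}$ and the Hardy--Littlewood--Sobolev inequality in time.

By \eqref{B12}, the linearized equation has the form $\dot g'+A\dot g=B(t)\dot g$ for the variation $\dot g$, where
\[
\|B(t)\|_{\HH\to\VV'}\le k(t):=C(1+\|g(t)\|_\infty)\in L^2(0,T).
\]
Let $\varphi_T\in\HH$ be orthogonal to $\dot g(T)$ for all $\dot g(0)\in\HH$. Solve $-\varphi'+A\varphi=B(t)^*\varphi$ backwards from $\varphi(T)=\varphi_T$. Then $(\dot g,\varphi)_\HH$ is constant in time, so $\varphi(0)=0$. We have $\|B^*\varphi\|_\HH\le k\|\varphi\|_\VV$. The energy estimate in $\VV$ thus shows that $\varphi\in L^\infty(0,T';\VV)\cap L^2(0,T';D(A))$ for all $T'<T$. By backward uniqueness, applied to $\varphi(T'-t)$, $\varphi$ vanishes on $[0,T)$. By continuity $\varphi_T=0$.

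So the linearized flow has dense range in $\Hh_\alpha\times Y$. It preserves the integral of the temperature. Hence, if the images of a sequence of data converge to an element of $X$, the integrals of their temperatures tend to zero. Subtracting vanishing multiples of a fixed datum, we may take the sequence in $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:3}, part (a)]
By \eqref{equiv}, $\Ss$ is the intersection of the closed sets $\{H(t)\ge0\}$, $t\ge0$. So $\Ss$ is closed in $\Ls\times Y_0$, and $\Ss\cap X$ is closed in $X$.

Let $Z_*\in\Ss\cap X$. By Lemma~\ref{le:to0} there is a time $\tau>0$ at which its solution satisfies $N<\eps_1$. Let $\Psi$ be the corresponding map. By Lemma~\ref{le:cone},
\begin{equation}\label{notin}
\Psi(Z_0)-\Psi(\tilde Z_0)\notin\mathcal C\qquad\hbox{for all }Z_0,\tilde Z_0\in\Ss\cap X\hbox{ close to }Z_* .
\end{equation}
By Lemma~\ref{le:dense} there is a unit vector $\mathbf n\in X$ with $D\Psi(Z_*)\mathbf n\in\mathcal C$. Write $Z_0-\tilde Z_0=h\mathbf n+Z^\perp$, with $Z^\perp$ orthogonal to $\mathbf n$. Suppose that $Z_0,\tilde Z_0$ are within distance $\eta$ of $Z_*$ and that $\|Z^\perp\|_X<\eta|h|$. As $\Psi$ is $C^1$,
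\[
h^{-1}\bigl(\Psi(Z_0)-\Psi(\tilde Z_0)\bigr)=D\Psi(Z_*)\mathbf n+o(1)\qquad\hbox{as }\eta\to0 .
\]
The cone $\mathcal C$ is open and symmetric, so for small $\eta$ this contradicts \eqref{notin}. Hence $|h|\le\eta^{-1}\|Z^\perp\|_X$ for any two points of $\Ss$ near $Z_*$. These points therefore form the graph of a Lipschitz function over a subset of $\mathbf n^\perp$, and a real Lipschitz function extends to the whole hyperplane.

In particular $\Ss\cap X$ has empty interior, and $X\setminus\Ss$ is open and dense in $X$. Since $X$ is densely and continuously embedded in $\Ls\times Y_0$, the complement of $\Ss$ is dense there too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:3}, part (b)]
We use a shooting argument. Let
\[
\Oo=\bigl\{\Phi_p+S:\ S\in X_s,\ -\eps_2<p_2<0,\ |p_1|<|p_2|,\ |S|_*<\eta|p_2|\bigr\},
\]
with $0<\eta<1$ and $3\eps_2<\min\{\delta_0,\eps_1\}$. By \eqref{red2} we can fix $\eta$ so that $|P'-F(P)|\le\frac\gamma2P_2^2$ in $\overline\Oo$. While a nonzero solution stays in $\overline\Oo$, we then have
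\[
\tfrac\gamma2P_2^2\le P_2'\le5\gamma P_2^2,\qquad\Bigl(\frac r{|P_2|}\Bigr)'\le-\beta\frac r{|P_2|}+C\eps_2 .
\]
Take $\eps_2$ with $C\eps_2<\beta\eta$. The conditions $-\eps_2<P_2<0$ and $r<\eta|P_2|$ are then preserved. So a solution can leave $\Oo$ only through one of the two faces $\pm P_1=|P_2|$. It crosses them transversally and outwards, because $P$ is of class $C^1$ and on these faces
\[
(\pm P_1-|P_2|)'\ge2\gamma P_2^2+4\gamma P_2^2-\gamma P_2^2>0 .
\]

Fix $(p_2,S)$ as in the definition of $\Oo$, and let $p_1$ range over $[-|p_2|,|p_2|]$. Let $I_\pm$ be the set of those $p_1$ for which the solution first exits through the face with sign $\pm$. These two sets are disjoint, and each contains an endpoint. They are relatively open, by transversality and continuous dependence. Hence some $p_1$ belongs to neither.

The corresponding solution stays in $\Oo$, so its datum is in $\Ss$. It satisfies $r<|P|$ at all times, hence \eqref{slow}, by the proof of Theorem~\ref{th:2}. By Lemma~\ref{le:cone}, no other $p_1$ in the interval gives a point of $\Ss$, and $p_1$ is a Lipschitz function of $(p_2,S)$.
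\end{proof}

\section{Additional remarks and comments}\label{sec:rem}

\begin{remark}[on Theorem~\ref{th:1}]
We have not determined the exact rate of growth. The two bounds for $\Ee$ in \eqref{grow-a} do not match; dimensional analysis suggests $t^{2/3}$. We do not claim that the exponents in \eqref{grow-b} are optimal. Our lower bounds hold at all large times for $\Dd$ and for $\int x_2\theta\,dx$, but for the kinetic energy they concern its running maximum. We do not know whether $\|u(t)\|\to\infty$ for every unbounded solution.
\end{remark}

\begin{remark}[on Theorem~\ref{th:2}]
Both alternatives occur: (a) for $\theta_0=0$, and (b) by Theorem~\ref{th:3}. The second one is a nonlinear effect. For the linearized system the dipole moment is conserved, and the solution with data $\Phi_p$ has constant kinetic energy.
\end{remark}

\begin{remark}[on Theorem~\ref{th:3}]
The instability of the rest state under zero-mean perturbations is very slow. By the last inequality in \eqref{red2}, a datum of small size $\eps$ in $X$ satisfies $\|u(t)\|\le C\eps$ as long as $\log(1+t)\le c/\eps$.
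\end{remark}

\begin{thebibliography}{99}

\bibitem{BT} C.~Bardos and L.~Tartar, \emph{Sur l'unicit\'e r\'etrograde des \'equations paraboliques et quelques questions voisines}, Arch. Rational Mech. Anal. \textbf{50} (1973), 10--25.

\bibitem{BM} L.~Brandolese and C.~Mouzouni, \emph{A short proof of the large time energy growth for the Boussinesq system}, J. Nonlinear Sci. \textbf{27} (2017); arXiv:1703.00793.

\bibitem{BS} L.~Brandolese and M.~E.~Schonbek, \emph{Large time decay and growth for solutions of a viscous Boussinesq system}, Trans. Amer. Math. Soc. \textbf{364} (2012), 5057--5090.

\bibitem{DWZZ} C.~R.~Doering, J.~Wu, K.~Zhao and X.~Zheng, \emph{Long time behavior of the two-dimensional Boussinesq equations without buoyancy diffusion}, Phys. D \textbf{376/377} (2018), 144--159.

\bibitem{FK} S.~Filippas and R.~V.~Kohn, \emph{Refined asymptotics for the blowup of $u_t-\Delta u=u^p$}, Comm. Pure Appl. Math. \textbf{45} (1992), 821--869.

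\bibitem{GW1} Th.~Gallay and C.~E.~Wayne, \emph{Invariant manifolds and the long-time asymptotics of the Navier--Stokes and vorticity equations on $\R^2$}, Arch. Ration. Mech. Anal. \textbf{163} (2002), 209--258.

\bibitem{GW2} Th.~Gallay and C.~E.~Wayne, \emph{Global stability of vortex solutions of the two-dimensional Navier--Stokes equation}, Comm. Math. Phys. \textbf{255} (2005), 97--129.

\bibitem{HS} P.~Han and M.~E.~Schonbek, \emph{Large time decay properties of solutions to a viscous Boussinesq system in a half space}, Adv. Differential Equations \textbf{19} (2014), 87--132.

\bibitem{KPY} A.~Kiselev, J.~Park and Y.~Yao, \emph{Small scale formation for the 2D Boussinesq equation}, arXiv:2211.05070.

\bibitem{KY} A.~Kiselev and Y.~Yao, \emph{Small scale formations in the incompressible porous media equation}, Arch. Ration. Mech. Anal. \textbf{247} (2023).

\bibitem{KW} I.~Kukavica and W.~Wang, \emph{Long time behavior of solutions to the 2D Boussinesq equations with zero diffusivity}, J. Dynam. Differential Equations \textbf{32} (2020), 2061--2077.

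\bibitem{Sch} M.~E.~Schonbek, \emph{$L^2$ decay for weak solutions of the Navier--Stokes equations}, Arch. Rational Mech. Anal. \textbf{88} (1985), 209--222.

\bibitem{SK} Y.~Shizuta and S.~Kawashima, \emph{Systems of equations of hyperbolic-parabolic type with applications to the discrete Boltzmann equation}, Hokkaido Math. J. \textbf{14} (1985), 249--275.

\bibitem{SH} A.~Stefanov and F.~Hadadifard, \emph{On the sharp time decay rates for the 2D generalized quasi-geostrophic equation and the Boussinesq system}, arXiv:1806.10516.

\bibitem{T1} R.~Temam, \emph{Navier--Stokes equations. Theory and numerical analysis}, North-Holland, 1977.

\bibitem{T2} R.~Temam, \emph{Infinite-dimensional dynamical systems in mechanics and physics}, 2nd ed., Springer, 1997.

\bibitem{Tur} J.~S.~Turner, \emph{Buoyancy effects in fluids}, Cambridge University Press, 1973.

\bibitem{Weng} S.~Weng, \emph{Remarks on asymptotic behaviors of strong solutions to a viscous Boussinesq system}, arXiv:1412.8267.

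\bibitem{WYZ} J.~Wu, M.~Yan and N.~Zhu, \emph{Stability for the Boussinesq equations with horizontal dissipation near the hydrostatic balance on $\R^2$}, arXiv:2607.19071.

\end{thebibliography}

\end{document}
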